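\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xr}{x_{\mathrm{root}}}
\newcommand{\Walk}{\textnormal{\textsc{Walk}}}
\newcommand{\Split}{\textnormal{\textsc{Split}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\contribution}[2]{\par\medskip\noindent\hspace{.1in}\begin{minipage}{0.95\textwidth}\textbf{Contribution #1:} #2\end{minipage}\par\medskip}

\title{Near-Optimal Algorithms for $\Phi$-Equilibria in Non-Concave Games}
\author{Claude}
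\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Daskalakis, Luo, Wei and Zheng showed that, for any set $\Phi$ of $N$ strategy modifications and arbitrary bounded rewards, the optimal $\Phi$-regret $O(\sqrt{T\log N})$ can be attained in time $O(N\sqrt T)$ per round. This gives an $\eps$-approximate $\Phi$-equilibrium of any non-concave game in time $\tilde O(N/\eps^3)$ per player.

We attain the same regret in amortized time $O(N+\log^3T)$ per round against an oblivious adversary, and $O(N+n\log^3T)$ when all $n$ players of a game use our algorithm. Against an adaptive adversary, the same algorithm keeps its regret guarantee and takes time $O(N+\sqrt{T/\log N})$. We prove that the second term is then necessary. We also determine the query complexity of computing an $\eps$-approximate $\Phi$-equilibrium when each player has a constant number $N\ge2$ of modifications: it is $\tilde\Theta(\min\{n/\eps,\,1/\eps^3\})$ per player.
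\end{abstract}

\section{Introduction}
Much of equilibrium theory rests on concavity. If every player's utility is concave in their own strategy, then under mild conditions Nash equilibria exist~\cite{Ros65}, and gradient-based learning reaches coarse correlated equilibria efficiently. Games played by neural networks lack this property, and Daskalakis~\cite{Das22} asked which solution concepts remain meaningful and tractable without it.

Cai, Daskalakis, Luo, Wei and Zheng~\cite{CDL24} gave an answer based on the $\Phi$-equilibria of Greenwald and Jafari~\cite{GJ03}. These are distributions of play at which no player gains by applying a map from a prescribed set $\Phi$ to their strategy. Their main theorem for finite $\Phi$~\cite[Theorem~2]{CDL24} assumes only that rewards lie in $[0,1]$. For $|\Phi|=N$, it gives $\Phi$-regret $O(\sqrt{T\log(N/\beta)})$ with probability $1-\beta$, in time $O(N\sqrt T)$ per round. Each player therefore spends time $\tilde O(N/\eps^3)$ to reach an $\eps$-approximate $\Phi$-equilibrium.

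This regret is optimal, but the running time is far above the $O(N)$ needed to run Hedge over $\Phi$. The excess comes from a fresh random walk of length about $\sqrt T$ in every round. A standard sampling table lowers the cost to $O(N+\sqrt T)$, but the walk, and hence the $\eps^{-3}$ dependence, remains. To our knowledge, no later work removes it for arbitrary bounded rewards.

\medskip\noindent\textbf{Question:} \textit{Can $\Phi$-regret be minimized at the cost of running Hedge over $\Phi$? How much work does a $\Phi$-equilibrium of a non-concave game require?}

\begin{table}[t]
\centering\small
\caption{The first three rows give amortized time per round for regret $O(\sqrt{T\log(nN)})$, with $n=1$ against an adversary. The last row gives queries per player for an $\eps$-approximate $\Phi$-equilibrium.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Setting & \cite{CDL24} & Upper bound here & Lower bound here\\
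\midrule
Oblivious adversary & $O(N\sqrt T)$ & $O(N+\log^3T)$ & \\
Self-play, $n$ players & $O(N\sqrt T)$ & $O(N+n\log^3T)$ & \\
Adaptive adversary & $O(N\sqrt T)$ & $O(N+\sqrt{T/\log N})$ & $\Omega(\sqrt{T/\log N})$\\
Equilibrium, constant $N\ge 2$ & $\tilde O(\eps^{-3})$ & $\tilde O(\min\{n/\eps,\eps^{-3}\})$ & $\Omega(\min\{n/\eps,\eps^{-3}\})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions}
As in~\cite{CDL24}, strategy sets and modifications are arbitrary, and utilities are only bounded. Table~\ref{tab:results} summarizes the results.

\paragraph{Learning.} Our algorithm reuses most of its random walk from one round to the next. A new multiplicative weights update pays for the bias that this creates.

\contribution{1}{One uncoupled algorithm has $\Phi$-regret of optimal order against every adaptive adversary. With high probability, its amortized time per round is $O(N+\log^3T)$ against an oblivious adversary and $O(N+n\log^3T)$ in self-play (Theorem~\ref{thm:main}). For a fixed number of players, the time to learn an equilibrium falls from $\tilde O(N/\eps^3)$ to $\tilde O(N/\eps^2)$.}

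\paragraph{Computation.} A centralized algorithm can save a second factor of $1/\eps$.

\contribution{2}{An $\eps$-approximate $\Phi$-equilibrium of any $n$-player game can be computed with $\tilde O(nN^2/\eps)$ queries per player (Theorem~\ref{thm:compute}).}

\paragraph{Lower bounds.} One might hope to remove the $\sqrt T$ overhead for all adversaries and all numbers of players. Neither is possible.

\contribution{3}{Against an adaptive adversary, $q$ queries per round on average force regret $\Omega(T/(q+\log_NT))$ (Theorem~\ref{thm:adaptive}). In games with two modifications per player, even a centralized algorithm needs $\Omega(\min\{n/\eps,\eps^{-3}\})$ queries for one of the players (Theorem~\ref{thm:players}). This is tight up to logarithmic factors for every $n$ (Corollary~\ref{cor:tight}).}

Appendix~\ref{app:related} discusses related work and the sources of our techniques.

\section{Preliminaries}
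The notation $\tilde O$ and $\tilde\Theta$ hides factors polylogarithmic in $n$, $N$, $1/\eps$ and $1/\beta$, where $\beta$ is the failure probability.

\paragraph{Games and $\Phi$-equilibrium.} Player $i\in[n]$ has a strategy set $\X_i$, a utility $u_i:\prod_j\X_j\to[0,1]$, and a nonempty set $\Phi_i$ of at most $N$ \emph{modifications}, which are maps $\X_i\to\X_i$. The gain from $\phi\in\Phi_i$ at a profile $x$ is
\[
r_{i,\phi}(x)=u_i(\phi(x_i),x_{-i})-u_i(x).
\]
A distribution $\sigma$ over profiles is an \emph{$\eps$-approximate $\Phi$-equilibrium} if $\E_{x\sim\sigma}\,r_{i,\phi}(x)\le\eps$ for all $i$ and $\phi\in\Phi_i$.

\paragraph{Online learning and $\Phi$-regret.} In round $t$ the learner plays $x^t\in\X$ and then gets access to a reward function $u^t:\X\to[0,1]$. Put
\[
r^t(\phi)=u^t(\phi(x^t))-u^t(x^t),\qquad \Reg^T=\max_{\phi\in\Phi}\sum_{t\le T}r^t(\phi).
\]
An \emph{adaptive} adversary chooses $u^t$ from the history before round $t$. In \emph{self-play}, utilities $u_i^t:\prod_j\X_j\to[0,1]$ are fixed in advance, all $n$ players run the algorithm with the same parameters and independent randomness, and player $i$'s reward function is $u_i^t(\cdot,x^t_{-i})$. An \emph{oblivious} adversary is the case $n=1$. If the utilities do not depend on $t$ and every player has $\Reg^T\le\eps T$, then by definition the empirical distribution of play is an $\eps$-approximate $\Phi$-equilibrium.

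\paragraph{Cost model.} Each player is given one strategy $\xr$, and we also write $\xr$ for the resulting profile. A \emph{query} for player $i$ evaluates one of their modifications, or their utility, at one point. Queries, operations on real numbers and uniform random draws take unit time. After $O(N)$ preprocessing, each sample from a distribution on $\Phi_i$ takes time $O(1)$~\cite{Vos91}. An equilibrium is output as a finite weighted list of profiles.

\paragraph{Random walks.} For $p\in\Delta(\Phi)$, the procedure $\Walk(y,h,p)$ draws $s$ uniformly from $\{0,\dots,h-1\}$, applies $s$ independent samples from $p$ to $y$ in turn, and returns the result. This is the sampler of~\cite{CDL24}.

We use walks of lengths $h_k=c2^k$ for an integer $c\ge1$. Given $p=(p_1,\dots,p_n)$ with $p_j\in\Delta(\Phi_j)$, define the following operators on functions of a profile:
\[
(P_jf)(x)=\sum_{\phi\in\Phi_j}p_j(\phi)f(\phi(x_j),x_{-j}),\qquad
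A^p_k=\prod_{j=1}^n\Big(\frac1{h_k}\sum_{s=0}^{h_k-1}P_j^s\Big),
\]
\[
D^p_{i,0}=P_i-\mathrm{Id},\qquad D^p_{i,k+1}=A^p_kD^p_{i,k}.
\]
The $P_j$ act on different coordinates, so for fixed $p$ all these operators commute. The value $(A_k^pf)(y)$ is the expectation of $f$ after every player $j$ independently runs $\Walk(y_j,h_k,p_j)$. We write $\KL(p\|p')=\sum_j\KL(p_j\|p_j')$. Both of our algorithms rest on the next lemma.

\begin{lemma}\label{lem:smooth}
For every $[0,1]$-valued function $u$ of the profile and every $k\ge0$, we have pointwise
\[
|D^p_{i,0}u|\le1,\qquad |D^p_{i,k+1}u|\le\frac1{h_k},\qquad
|D^p_{i,k+1}u-D^{p'}_{i,k+1}u|\le2\sqrt{\frac{\KL(p\|p')}{h_k}}.
\]
\end{lemma}
\begin{proof}
The first bound is clear. Let $Q$ be the product of $A^p_0,\dots,A^p_{k-1}$ and the factors $j\ne i$ of $A^p_k$. Telescoping the remaining factor gives
\[
h_kD^p_{i,k+1}u=P_i^{h_k}Qu-Qu.
\]
Both terms on the right lie in $[0,1]$, which proves the second bound.

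Each of the two terms is the expectation of $u$ after every player $j$ applies a random number of independent samples from $p_j$. The law of these numbers does not depend on $p$, and each number is at most $h_0+\dots+h_k<2h_k$. So, at a fixed profile, each term is the expectation under $\bigotimes_jp_j^{\otimes 2h_k}$ of a $[0,1]$-valued function that does not depend on $p$. By Pinsker's inequality, replacing $p$ by $p'$ changes each term by at most $\sqrt{h_k\KL(p\|p')}$.
\end{proof}

\section{Faster $\Phi$-Regret Minimization via Multi-Scale Sampling}
In this section $N\ge2$ and every set of modifications contains the identity. Adding the identity raises $N$ by at most one and cannot decrease the regret.

Given $T\ge2$, $n\ge1$, $N$ and $\beta\in(0,1)$, set
\begin{gather*}
\xi=\ln\frac{2nN}\beta,\qquad R=\sqrt{T\xi},\qquad \eta=\sqrt{\xi/T},\qquad H=\lceil1/\eta\rceil,\qquad \ell=1+\lceil\log_2H\rceil,\\
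c=\min\{H,n\ell^2\},\qquad L=\lceil\log_2(H/c)\rceil,\qquad h_k=c2^k,\qquad \eta_k=\frac{\eta}{1+k/\ell}.
\end{gather*}
Algorithm~\ref{alg:main} maintains a distribution $p^t\in\Delta(\Phi)$ and monitors the \emph{stationarity error}
\[
\Err^t=\sum_{s\le t}\ip{p^s,r^s}.
\]

\begin{algorithm}[ht]
\caption{$\Phi$-regret minimization via multi-scale sampling}\label{alg:main}
$p^1\gets$ uniform on $\Phi$;\quad $y_{L+1}\gets\xr$;\quad $\mathit{safe}\gets$ false\;
\For{$t=1,\dots,T$}{
  \eIf{$\mathit{safe}$}{$y_0\gets\Walk(\xr,H,p^t)$\;}{
    \For{$k=L,L-1,\dots,0$}{
      \lIf{$2^k$ divides $t-1$}{$y_k\gets\Walk(y_{k+1},h_k,p^t)$}}}
  play $x^t=y_0$ and compute $r^t(\phi)$ for all $\phi\in\Phi$\;
  let $k\le L$ be largest such that $2^k$ divides $t$, and let $s=t-2^k+1$\;
  $p^{t+1}(\phi)\propto p^s(\phi)\exp\big(\eta_{k+1}(r^s(\phi)+\dots+r^t(\phi))\big)$\;
  \lIf{$k=L$ and $\Err^t>13R$}{$\mathit{safe}\gets$ true}
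}
\end{algorithm}

\begin{theorem}\label{thm:main}
For arbitrary strategy sets and rewards in $[0,1]$, Algorithm~\ref{alg:main} has the following guarantees.
\begin{enumerate}
\item Every round takes time $O(N+\sqrt{T/\log N})$. Against any adaptive adversary, with probability at least $1-\beta$,
\[
\Reg^T\le20\sqrt{T\ln(2nN/\beta)}.
\]
\item In self-play among $n$ players, with probability at least $1-\beta$, every player has regret at most $16\sqrt{T\ln(2nN/\beta)}$ and total running time
\[
O\big(T(N+n\log^3T)\big).
\]
With $n=1$, this holds against any oblivious adversary.
\end{enumerate}
In particular, in any $n$-player game, with probability at least $1-\beta$ the empirical distribution of play is an $\eps$-approximate $\Phi$-equilibrium after $T=\lceil256\,\xi/\eps^2\rceil$ rounds, and each player has spent time $\tilde O\big((N+\min\{n,1/\eps\})/\eps^2\big)$.
\end{theorem}

\begin{remark}
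The speedup extends to the convex combinations of local modifications in~\cite[Theorem~5]{CDL24}. Suppose that $\X$ is convex, $\nabla u$ is $\kappa$-Lipschitz, and $\|\phi(x)-x\|_2\le\delta$ for all $\phi\in\Phi$. Expanding $u$ around $\bar x=\E_{\phi\sim p}\phi(x)$ gives $u(\bar x)\le\E_{\phi\sim p}u(\phi(x))+\kappa\delta^2/2$. So the regret against the convex hull of $\Phi$ is at most $\Reg^T+\kappa\delta^2T/2$.
\end{remark}

\paragraph{High-level ideas.} Following~\cite{SL07,CDL24}, we split $\Reg^T$ into the external regret of $(p^t)$ over $\Phi$ and the error $\Err^T$.
\begin{itemize}
\item By Lemma~\ref{lem:smooth}, the starting point of a walk of length $h$ affects the expected error by only $O(1/h)$. This suggests redrawing the part of the walk at distance $h$ from its end only about once every $h$ rounds.
\item A reused point was drawn from an outdated distribution, and it has since influenced the distributions of all players. We bound the resulting bias by how far these distributions have moved. We can afford a movement of about $\eta2^{k/2}$ in $2^k$ rounds, whereas Hedge may move by $\eta2^k$.
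\item Our update uses a slightly larger learning rate on shorter blocks of rounds. This puts the movement at every time scale into the external regret bound with a negative sign, and the negative term pays for the bias.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}}
If $T<\xi$, then $\Reg^T\le T\le R$, and $H=1$, so every round takes time $O(N)$. Assume now that $T\ge\xi$. Since $\xi>1$, the definitions give
\begin{equation}\label{eq:params}
H\le h_L<2H,\qquad L+1\le\ell,\qquad L\ge1\Rightarrow c=n\ell^2\ge4,\qquad 2^L\le1/\eta\le R\le T.
\end{equation}
For the last chain, note that $L\ge1$ implies $2^L<2H/c\le H/2\le1/\eta$. For the analysis, we append rounds with zero rewards up to the first multiple $T'$ of $2^L$ with $T'\ge T$. Then $T'\le2T$, and the regret and the error are unchanged.

A \emph{block of level $k$}, for $0\le k\le L$, is an interval $I=\{a2^k+1,\dots,(a+1)2^k\}$ with $a\ge0$ an integer. If $k<L$, then $I$ is one of the two halves of a block $\hat I$ of level $k+1$. Write $p^I=p^{\min I}$ and $r^I=\sum_{t\in I}r^t$. Throughout, $\tau\le T'$ is a multiple of $2^L$. The \emph{movement} of a learner up to time $\tau$ is
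\[
K^\tau=\sum_{I\subseteq[\tau]\text{ of level}<L}\KL(p^I\|p^{\hat I}).
\]

\paragraph{I: External regret with a negative movement term.}
\begin{lemma}\label{lem:hedge}
In every execution, $\Reg^\tau\le\Err^\tau+3R-K^\tau/(\eta\ell)$.
\end{lemma}
\begin{proof}
Let $\Psi_\alpha(p,r)=\frac1\alpha\ln\sum_\phi p(\phi)e^{\alpha r(\phi)}$ and $p'\propto pe^{\alpha r}$. We use the identities
\begin{align}
\Psi_\alpha(p,r)&=\max_{\pi\in\Delta(\Phi)}\{\ip{\pi,r}-\KL(\pi\|p)/\alpha\},\quad\text{attained at }\pi=p',\label{eq:gibbs}\\
\Psi_\alpha(p,r+r')&=\Psi_\alpha(p,r)+\Psi_\alpha(p',r').\label{eq:chain}
\end{align}
For a block $I$ of level $k$, let $\tilde p^I\propto p^I\exp(\eta_{k+1}r^I)$. Take $\pi=\tilde p^I$ in~\eqref{eq:gibbs} and use $1/\eta_{k+1}-1/\eta_k=1/(\eta\ell)$ to get
\begin{equation}\label{eq:gain}
\Psi_{\eta_k}(p^I,r^I)\ge\Psi_{\eta_{k+1}}(p^I,r^I)+\frac{\KL(\tilde p^I\|p^I)}{\eta\ell}.
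\end{equation}
Let $S_k$ be the sum of $\Psi_{\eta_k}(p^I,r^I)$ over the blocks $I\subseteq[\tau]$ of level $k$.

Suppose that $J$ has first half $I$ and second half $I'$, both of level $k$. Then $p^I=p^J$. Since $I$ is the largest block ending at $\max I$, the update rule gives $p^{I'}=\tilde p^I$. By~\eqref{eq:chain},
\[
\Psi_{\eta_{k+1}}(p^I,r^I)+\Psi_{\eta_{k+1}}(p^{I'},r^{I'})=\Psi_{\eta_{k+1}}(p^J,r^J).
\]
Also $\KL(p^I\|p^J)=0$ and $\KL(p^{I'}\|p^J)=\KL(\tilde p^I\|p^I)$. Summing~\eqref{eq:gain} over all blocks of level less than $L$ therefore gives $S_0\ge S_L+K^\tau/(\eta\ell)$.

Consecutive blocks $I,I'$ of level $L$ also satisfy $p^{I'}=\tilde p^I$. So~\eqref{eq:gain}, \eqref{eq:chain} and $\eta_{L+1}\ge\eta/2$ give
\[
S_L\ge\Psi_{\eta_{L+1}}\Big(p^1,\sum_{t\le\tau}r^t\Big)\ge\Reg^\tau-\frac{2\ln N}\eta\ge\Reg^\tau-2R.
\]
Finally, the entries of $r^t$ lie in an interval of length one. Hoeffding's lemma gives $S_0\le\Err^\tau+\eta\tau/8\le\Err^\tau+R$.
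\end{proof}

\paragraph{II: The stationarity error in self-play.} Subscripts now denote players, and $p^I$ denotes the tuple of all players' distributions.
\begin{lemma}\label{lem:err}
Consider self-play with the last line of Algorithm~\ref{alg:main} deleted. With probability at least $1-\beta$, we have $\Err_i^\tau\le13R$ for all players $i$ and all multiples $\tau\le T'$ of $2^L$.
\end{lemma}
\begin{proof}
For a block $I$ of level $k$, let $y^I$ be the profile of the points $y_k$ drawn in round $\min I$. If $k=L$, put $y^{\hat I}=\xr$. Fix $i$, let $u_i^I=\sum_{t\in I}u_i^t$, and define
\[
W_I=\big(D^{p^I}_{i,k}u_i^I\big)(y^I),\qquad V_I=\big(D^{p^I}_{i,k+1}u_i^I\big)(y^{\hat I}).
\]
Note that $W_{\{t\}}=\ip{p_i^t,r_i^t}$. With all sums over blocks in $[\tau]$, and with $I,I'$ the two halves of $J$ in the middle sum,
\begin{equation}\label{eq:decomp}
\Err_i^\tau=\sum_I(W_I-V_I)+\sum_{J\text{ of level}\ge1}(V_I+V_{I'}-W_J)+\sum_{I\text{ of level }L}V_I.
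\end{equation}

\emph{First sum.} Order the blocks by their first round, breaking ties by decreasing level. This is the order in which the $y^I$ are drawn, and the blocks in $[\tau]$ form an initial segment. When $y^I$ is drawn, $p^I$ and $y^{\hat I}$ are already determined, and the function $u_i^I$ is deterministic. The conditional mean of $W_I$ is therefore $(A_k^{p^I}D^{p^I}_{i,k}u_i^I)(y^{\hat I})=V_I$.

By Lemma~\ref{lem:smooth} and~\eqref{eq:params}, $|W_I|\le1$ at level $0$, and $|W_I|\le2^k/h_{k-1}=2/c\le1/2$ at levels $k\ge1$. There are at most $2T$ blocks of each of these two kinds. So the squared lengths of the conditional ranges of the martingale differences $W_I-V_I$ sum to at most $10T$. By the maximal Azuma--Hoeffding inequality, the first sum exceeds $3R$ for some $\tau$ with probability at most $\exp(-18R^2/(10T))\le\beta/n$. Assume from now on that this happens for no player.

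\emph{Second sum.} Let $I,I'$ have level $k$. Since $p^I=p^J$ and $u_i^J=u_i^I+u_i^{I'}$, Lemma~\ref{lem:smooth} gives
\[
V_I+V_{I'}-W_J=\Big(\big(D^{p^{I'}}_{i,k+1}-D^{p^J}_{i,k+1}\big)u_i^{I'}\Big)(y^J)\le2\sqrt{\frac{2^k\,\KL(p^{I'}\|p^J)}c}.
\]
At each of the $L\le\ell$ levels, the second halves have total length $\tau/2\le T$. Put $Z=\frac1{n\eta\ell}\sum_jK_j^\tau$. If $L\ge1$, then $c=n\ell^2$, and Cauchy--Schwarz bounds the second sum by
\[
2\sqrt{\frac{\ell T}c\sum_jK_j^\tau}=2\sqrt{\eta TZ}=2\sqrt{RZ}.
\]
If $L=0$, the sum is empty.

\emph{Third sum.} By Lemma~\ref{lem:smooth}, it is at most $\tau/h_L\le2\eta T=2R$.

Thus $\Err_i^\tau\le5R+2\sqrt{RZ}$ for every $i$. Each $\Phi_i$ contains the identity, so $\Reg_i^\tau\ge0$. Averaging Lemma~\ref{lem:hedge} over the players now gives $Z\le8R+2\sqrt{RZ}$, that is, $Z\le16R$. Hence $\Err_i^\tau\le13R$.
\end{proof}

The dynamics with and without the last line agree until some player sets $\mathit{safe}$. On the event of Lemma~\ref{lem:err}, no player does so, and Lemma~\ref{lem:hedge} gives $\Reg_i^T\le16R$ for all $i$.

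\paragraph{III: Adaptive adversaries.} Let $t_0$ be the round in which $\mathit{safe}$ is first set, or $T$ if there is none. The error is tested every $2^L$ rounds and grows by at most one per round. So $\Err^{t_0}\le13R+2^L\le14R$.

For $t>t_0$, the point $x^t$ comes from a fresh walk. Lemma~\ref{lem:smooth}, applied to one player with $h_0=H$, shows that $\ip{p^t,r^t}\in[-1,1]$ has conditional mean at most $1/H\le\eta$. By the Azuma--Hoeffding inequality, these rounds add at most $\eta T+2R=3R$ to the error, except with probability $e^{-2\xi}\le\beta$. Lemma~\ref{lem:hedge} then gives $\Reg^T\le20R$.

\paragraph{IV: Running time.} We store the vectors $p^s$ and the prefix sums of the $r^s$. Then computing $r^t$, $\Err^t$, $p^{t+1}$ and a sampling table takes time $O(N)$ per round. The walks in any one round take fewer than $2h_L<4H=O(1+\sqrt{T/\log N})$ steps.

If $\mathit{safe}$ is never set, level $k$ is redrawn at most $2T/2^k$ times. All walks together then take at most $2T(L+1)c\le2Tn\ell^3=O(Tn\log^3T)$ steps. This proves both items. The last claim follows from them, because $16R\le\eps T$ for the stated $T$. \qed

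\section{Computing $\Phi$-Equilibria with Nearly Linear Dependence on $1/\eps$}
We now allow a centralized algorithm. Let $m=\sum_i|\Phi_i|\le nN$.

\begin{theorem}\label{thm:compute}
There is a randomized algorithm that, for any game and any $\eps\in(0,1)$, outputs an $\eps$-approximate $\Phi$-equilibrium with probability one. Its expected number of queries for each player is
\[
O\Big(\frac{mN}\eps\log^3\frac{2m}\eps\Big).
\]
Its expected running time is at most $n$ times this bound plus $\mathrm{poly}(m,\log(1/\eps))$.
\end{theorem}

\paragraph{High-level ideas.} Let $r(x)\in[-1,1]^m$ be the vector of gains at $x$, and let $\Lambda=\{\lambda\in\mathbb R^m_{\ge0}:\|\lambda\|_1\le1\}$. As in the ellipsoid-against-hope method~\cite{PR08,JL11}, it suffices to find, for a given $\lambda\in\Lambda$, a profile $x$ with $\ip{\lambda,r(x)}=O(\eps)$ or less. Independent walks may need $1/\eps$ trials of length $1/\eps$ each. We instead arrange the trials as the leaves of a binary tree, so that they share most of their steps.

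\subsection{Proof of Theorem~\ref{thm:compute}}
In this section, $L$ is the least integer with $\gamma:=2^{-L}\le\eps/3$, and $h_k=2^{k+1}$. Given $\lambda\in\Lambda$, write $\lambda_{i,\phi}=w_ip_i(\phi)$ with $p_i\in\Delta(\Phi_i)$, $w_i\ge0$ and $\sum_iw_i\le1$.

Define a recursive procedure that returns a list of profiles. The call $\Split(y,0)$ returns $y$. The call $\Split(y,k+1)$ does the following twice, independently, and concatenates the results: it draws $y_i'\gets\Walk(y_i,h_k,p_i)$ for each player $i$ and calls $\Split(y',k)$.

\begin{lemma}\label{lem:split}
With probability at least $1/(L+4)$, some profile $x$ returned by $\Split(\xr,L+1)$ satisfies $\ip{\lambda,r(x)}\le\gamma$.
\end{lemma}
\begin{proof}
Let $v_k=\sum_iw_iD^p_{i,k}u_i$ and $z_k=2^k(\gamma-v_k)$. Then $v_0(x)=\ip{\lambda,r(x)}$, and Lemma~\ref{lem:smooth} gives $|v_k|\le2^{-k}$. Hence
\[
z_{k+1}=2A_k^pz_k,\qquad z_k\le3\quad(k\le L+1),\qquad z_{L+1}\ge1.
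\]
Let $\pi_k(y)$ be the probability that $\Split(y,k)$ returns some $x$ with $v_0(x)\le\gamma$. It suffices to prove $\pi_k\ge z_k/(k+3)$ for $k\le L+1$.

For $k=0$ this holds because $\pi_0=\mathbf 1[z_0\ge0]$. Suppose it holds for some $k\le L$, and put $j=k+3$. We have $\pi_{k+1}=g(A_k^p\pi_k)$, where $g(s)=2s-s^2$ is increasing on $[0,1]$. By induction, $A_k^p\pi_k\ge z_{k+1}/(2j)$. Where $z_{k+1}<0$ there is nothing to prove. Elsewhere,
\[
\pi_{k+1}\ge\frac{z_{k+1}}j\Big(1-\frac{z_{k+1}}{4j}\Big)\ge\frac{z_{k+1}}j\Big(1-\frac3{4j}\Big)\ge\frac{z_{k+1}}{j+1},
\]
where the last step uses $j\ge3$.
\end{proof}

For each player and each $k\le L$, the tree contains $2^{L+1-k}$ walks of fewer than $2^{k+1}$ steps. Evaluating $r$ at its $2^{L+1}$ leaves takes $O(N2^L)$ queries per player. By repeating until we succeed, we find $x$ with $\ip{\lambda,r(x)}\le\gamma$ using $O(L(N+L)/\eps)$ expected queries per player. We call this a \emph{search}, and combine it with a standard cutting-plane method.

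\begin{fact}[Vaidya~\cite{Vai96}]\label{fact:cut}
Given $\rho\in(0,1/2)$, there is an algorithm that uses $\mathrm{poly}(m,\log(1/\rho))$ operations, proposes $O(m\log(m/\rho))$ points $\lambda\in\mathbb R^m$, and receives an arbitrary nonzero vector $a$ after each proposal. When it stops, no Euclidean ball of radius $\rho$ lies in $[0,1]^m$ and in all the half-spaces $\{\lambda':\ip{a,\lambda'-\lambda}\ge0\}$.
\end{fact}

Run this method with $\rho=\gamma/(2m)$. If it proposes $\lambda\notin\Lambda$, use a violated constraint to return a half-space containing $\Lambda$. If $\lambda\in\Lambda$, run a search, add the resulting profile $x$ to a set $S$, and return $a=r(x)$. In the exceptional case $r(x)=0$, output the exact equilibrium $x$ instead. The set $\Lambda$ contains the ball of radius $\frac1{2m}$ around $\frac1{2m}\mathbf 1$, so $S$ is nonempty at the end.

We claim that some distribution on $S$ is a $3\gamma$-approximate $\Phi$-equilibrium. If not, the minimax theorem gives $\lambda^*\in\Lambda$ with $\ip{\lambda^*,r(x)}\ge3\gamma$ for all $x\in S$. Every $\lambda'\in(1-\gamma)\lambda^*+\gamma\Lambda$ then lies in $\Lambda$ and satisfies
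\[
\ip{\lambda',r(x)}\ge3\gamma(1-\gamma)-\gamma\ge\gamma\qquad\text{for all }x\in S.
\]
So it lies in all the half-spaces. These points include a ball of radius $\rho$, contradicting Fact~\ref{fact:cut}.

A linear program with $|S|$ variables finds the distribution. There are $O(m\log(2m/\eps))$ searches, which gives the stated bounds. \qed

\section{Hardness under Adaptive Adversaries and Many Players}
Both lower bounds hold for arbitrary randomized algorithms with unlimited computation. They count only queries to the modifications.

\paragraph{Hard modifications.} Fix an alphabet $\Sigma$ of size $N\ge2$. Give every finite word over $\Sigma$ an independent uniform label in $\X=[0,1]$. Almost surely the labels are distinct. Let $w(x)$ be the word labeled $x$, or the empty word if $x$ is not a label, and let $\xr$ be the label of the empty word. For $e\in\Sigma$, the modification $\phi_e$ maps $x$ to the label of $w(x)e$.

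All utilities below depend on points of $\X$ only through their words. A word is \emph{discovered} when a modification query returns its label, so each query discovers at most one word.

\begin{lemma}\label{lem:labels}
Almost surely, whenever an algorithm queries, plays or outputs a point $x\in\X$, every nonempty prefix of $w(x)$ has already been discovered.
\end{lemma}
\begin{proof}
Consider a simulation in which every point other than the label of a discovered word is treated as having the empty word. Given the history of the simulation, the labels of undiscovered nonempty words are still uniform. There are countably many words and steps, so almost surely the algorithm never uses such a label. The simulation then agrees with the real execution. In the simulation, a word is discovered only if its parent is empty or already discovered.
\end{proof}

\subsection{Hardness against Adaptive Adversaries}
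\begin{theorem}\label{thm:adaptive}
Let $N\ge2$ and $T,q\ge1$ be integers. For the modifications above, there is an adversary that chooses $u^t$ from $x^1,\dots,x^{t-1}$ such that, for every learner, almost surely either the learner makes more than $qT$ modification queries or
\[
\Reg^T\ge\frac T{4q+2\log_NT+4}.
\]
\end{theorem}
In particular, regret $O(\sqrt{T\log N})$ requires $\Omega(\sqrt{T/\log N})$ queries per round on average, once $T/\log N$ exceeds a sufficiently large constant. This matches item~1 of Theorem~\ref{thm:main}.
\begin{proof}
Let $S_t$ consist of the empty word and all prefixes of $w(x^1),\dots,w(x^{t-1})$. Let $d_t(w)$ be the least number of letters to delete from the end of $w$ to reach $S_t$. Let $g_t(w)$ be the expected number of uniformly random letters that must be appended to $w$ until $d_t\ge2q$.

The set $S_t$ has at most $T$ words of each length. After $j$ random letters, the word therefore lies in $S_t$ with probability at most $\min\{1,TN^{-j}\}$. Summing over $j\ge0$ shows that the expected time to leave $S_t$ is at most $\log_NT+3$. Outside $S_t$ we have $d_t\ge1$, and each further letter raises $d_t$ by one. Hence $g_t\le M:=2q+\log_NT+2$.

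The adversary chooses $u^t(x)=1-g_t(w(x))/M\in[0,1]$. Conditioning on the first appended letter gives
\[
\frac1N\sum_{e\in\Sigma}r^t(\phi_e)=\frac1M\,\mathbf 1[d_t(w(x^t))<2q].
\]
Since $|S_{t+1}|-|S_t|=d_t(w(x^t))$, Lemma~\ref{lem:labels} shows that the learner makes at least $\sum_td_t(w(x^t))$ modification queries. If it makes at most $qT$, the indicator equals one in at least $T/2$ rounds. Then $\Reg^T\ge T/(2M)$.
\end{proof}

\subsection{Hardness with Many Players}
\begin{theorem}\label{thm:players}
There are constants $c_0,\eps_0>0$ such that for every $n\ge1$ and $\eps\in(0,\eps_0]$ there is a random $n$-player game, with two modifications per player, with the following property. For every algorithm, almost surely, if the output is an $\eps$-approximate $\Phi$-equilibrium, then the algorithm has made at least $c_0\min\{n/\eps,\eps^{-3}\}$ queries to the modifications of player~1.
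\end{theorem}

In this game the other players take the role of the adaptive adversary. If player~1 uses few long paths, their incentives force them to identify these paths, and player~1 then gains by moving away. We need a standard embedding of $\ell_2$ into $\ell_1$ (see~\cite{Sch81}).

\begin{lemma}\label{lem:signs}
There is an integer $C_0\ge1$ such that, for every $B\ge1$ and $d=C_0B$, some matrix $F\in\{\pm1\}^{d\times B}$ satisfies $\frac14\|\mu\|_2\le\frac1d\|F\mu\|_1\le2\|\mu\|_2$ for all $\mu\in\mathbb R^B$.
\end{lemma}
\begin{proof}
Take independent uniform signs. For a unit vector $\mu$ and a row $f$, the variable $Y=|\ip{f,\mu}|$ is subgaussian with an absolute constant. From $\E Y^2=1$ and $\E Y^4\le3$ we get $3^{-1/2}\le\E Y\le1$. So $\frac1d\|F\mu\|_1\in[\frac12,\frac54]$, except with probability $2e^{-\Omega(d)}$. For large $C_0$, some $F$ satisfies this on a whole $\frac18$-net of the unit sphere of size at most $17^B$. The maximum over the sphere is then at most $\frac54\cdot\frac87=\frac{10}7$, and the minimum is at least $\frac12-\frac18\cdot\frac{10}7>\frac14$.
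\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:players}]
Player~1 has the hard modifications with $\Sigma=\{0,1\}$, and we write $w$ for the word they play. Every other player has strategies $\{\pm1\}$ and the two constant modifications. Unspecified utilities are zero.

First take $u_1=\min\{1,|w|/h\}$ with $h=\lceil1/\eps\rceil-1$. At every word shorter than $h$, both modifications gain $1/h>\eps$. So an equilibrium must use a word of length at least $h$, which takes $h$ queries by Lemma~\ref{lem:labels}. This proves the theorem when $\min\{n,\eps^{-2}\}$ is below any fixed constant, so assume that it is large.

\paragraph{The game.} Let $B=2^b$ be the largest power of two with $B\le\min\{(n-1)/C_0,\eps^{-2}\}$, and set
\[
d=C_0B,\qquad\theta=\sqrt{32/B}\ge\eps,\qquad M=\lfloor1/(32\eps)\rfloor.
\]
For small $\eps_0$ we have $M\ge2b$. Cut each word into consecutive segments of $M$ letters. The \emph{tag} $z(w)\in\{0,1\}^b$ consists of the first $b$ letters of the last complete segment of $w$, with $z(w)=0^b$ if $|w|<M$.

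Choose $d$ of the other players, index them by $j\in[d]$, and let $a\in\{\pm1\}^d$ be their profile. Take $F$ from Lemma~\ref{lem:signs}, with columns indexed by tags, and define
\[
s(a,z)=\frac1d\sum_ja_jF_{jz},\qquad S(a)=\{z:s(a,z)\ge\theta\}.
\]
By duality, the upper bound in Lemma~\ref{lem:signs} gives $\|s(a,\cdot)\|_2\le2$. Hence $|S(a)|\le4/\theta^2=B/8$.

For a function $f$ of words, let $(Pf)(w)=\frac12(f(w0)+f(w1))$. Put
\[
\psi_a(w)=\mathbf 1[z(w)\in S(a)]-\frac{|S(a)|}B,\qquad u_1(w,a)=\frac12-\frac1{4M}\sum_{k=0}^{2M-1}(P^k\psi_a)(w)\in[0,1].
\]
Let $\chi(a,z)$ be $2-s(a,z)/\theta$ clipped to $[0,1]$. The chosen player $j$ has utility $\frac12\big(1+\chi(a,z)\,a_jF_{jz}\big)$, where $z=z(w)$.

Let $(w,a)$ be drawn from any $\eps$-approximate $\Phi$-equilibrium, and write $z=z(w)$ and $\chi=\chi(a,z)$.

\paragraph{Incentives of player 1.} After $2M$ random letters are appended to a word, its last complete segment is entirely random. So $P^{2M}\psi_a=0$. By telescoping, the average gain of player~1's two modifications is $\psi_a(w)/(4M)$. Therefore
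\[
\Pr[z\in S(a)]\le\tfrac18+4M\eps\le\tfrac14.
\]
Since $\chi=1$ whenever $z\notin S(a)$, the vector $\mu(z')=\E[\chi\,\mathbf 1[z=z']]$ has $\|\mu\|_1\ge3/4$.

\paragraph{Incentives of the other players.} Changing $a_j$ changes $\chi$ by at most $2/(d\theta)\le\theta/16$. The two constant modifications of player $j$ thus give
\[
|(F\mu)_j|=|\E[\chi F_{jz}]|\le\E[\chi\,a_jF_{jz}]+2\eps+\theta/16.
\]
Average over $j$, and use $\chi\,s(a,z)\le2\theta$ and $\eps\le\theta$. This gives $\frac1d\|F\mu\|_1\le5\theta$, so $\|\mu\|_2\le20\theta$ by Lemma~\ref{lem:signs}. By Cauchy--Schwarz, the number of tags that occur in the support of the equilibrium is at least
\[
\frac{\|\mu\|_1^2}{\|\mu\|_2^2}\ge\frac9{6400\,\theta^2}\ge\frac B{23000}.
\]

\paragraph{Counting queries.} For each of these tags other than $0^b$, choose a word in the support with that tag. Consider its $M-b$ prefixes that end at positions $b+1,\dots,M$ of its last complete segment. Each such prefix determines the tag, which is the start of the segment containing the prefix's last letter. So different tags give different prefixes. By Lemma~\ref{lem:labels}, all of them have been discovered. This takes at least
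\[
(B/23000-1)(M-b)=\Omega\big(\min\{n,\eps^{-2}\}/\eps\big)
\]
queries.
\end{proof}

Theorems~\ref{thm:main}, \ref{thm:compute} and~\ref{thm:players} together give the following.

\begin{corollary}\label{cor:tight}
Fix $N\ge2$. For all $n\ge1$ and $\eps\le\eps_0$, the number of queries per player that is necessary and sufficient, in the worst case, to find an $\eps$-approximate $\Phi$-equilibrium with probability $2/3$ is $\tilde\Theta(\min\{n/\eps,\eps^{-3}\})$.
\end{corollary}

\section{Discussion and Future Directions}
The $\sqrt T$ overhead in~\cite{CDL24} can be reduced to a polylogarithmic one against oblivious adversaries and in games with few players. It is necessary against adaptive adversaries and in games with $\eps^{-2}$ players. We leave three questions open.

\paragraph{The remaining overhead.} Against an oblivious adversary, Algorithm~\ref{alg:main} matches the $O(N)$ cost of Hedge whenever $N\ge\log^3T$. We do not know whether the term $\log^3T$ can be removed for smaller $N$. In self-play, Theorem~\ref{thm:players} with $n=\lceil\eps^{-2}\rceil$ shows that the factor $n$ cannot be replaced by $n^\alpha$ with $\alpha<1/2$. The best exponent is open.

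\paragraph{Many modifications.} Corollary~\ref{cor:tight} treats $N$ as a constant. What is the joint dependence on $N$, $n$ and $\eps$?

\paragraph{Structured games.} Our lower bounds are for black-box access, and they use discontinuous modifications and utilities. Do they persist in smooth games?

{\small
\begin{thebibliography}{99}\setlength{\itemsep}{0pt}
\bibitem{ALM26} O. Abbadi, R. Laraki, P. Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.
\bibitem{ADF26} I. Anagnostides, C. Daskalakis, G. Farina, N. Golowich, T. Sandholm, B. H. Zhang. On the complexity of correlated equilibria beyond normal-form games. arXiv:2605.17665, 2026.
\bibitem{AFF26} I. Anagnostides, G. Farina, M. Fishelson, H. Luo, J. Schneider. Swap regret minimization through response-based approachability. arXiv:2602.06264, 2026.
\bibitem{AFK22} I. Anagnostides, G. Farina, C. Kroer, C.-W. Lee, H. Luo, T. Sandholm. Uncoupled learning dynamics with $O(\log T)$ swap regret in multiplayer games. NeurIPS, 2022.
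\bibitem{BUV14} M. Bun, J. Ullman, S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC, 2014.
\bibitem{CDL24} Y. Cai, C. Daskalakis, H. Luo, C.-Y. Wei, W. Zheng. On tractable $\Phi$-equilibria in non-concave games. arXiv:2403.08171. Preliminary version in NeurIPS, 2024.
\bibitem{CDL25} Y. Cai, C. Daskalakis, H. Luo, C.-Y. Wei, W. Zheng. Proximal regret and proximal correlated equilibria: a new tractable solution concept for online learning and games. arXiv:2511.01852, 2025.
\bibitem{DDFG24} Y. Dagan, C. Daskalakis, M. Fishelson, N. Golowich. From external to swap regret 2.0: an efficient reduction for large action spaces. STOC, 2024.
\bibitem{Das22} C. Daskalakis. Non-concave games: a challenge for game theory's next 100 years. Manuscript, 2022.
\bibitem{FP26} G. Farina, J. C. Perdomo. An efficient black-box reduction from online learning to multicalibration, and a new route to $\Phi$-regret minimization. arXiv:2604.19592, 2026.
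\bibitem{Gil08} M. B. Giles. Multilevel Monte Carlo path simulation. Operations Research, 2008.
\bibitem{GGM08} G. Gordon, A. Greenwald, C. Marks. No-regret learning in convex games. ICML, 2008.
\bibitem{GJ03} A. Greenwald, A. Jafari. A general class of no-regret learning algorithms and game-theoretic equilibria. COLT, 2003.
\bibitem{JL11} A. X. Jiang, K. Leyton-Brown. Polynomial-time computation of exact correlated equilibrium in compact games. EC, 2011.
\bibitem{KH51} H. Kahn, T. E. Harris. Estimation of particle transmission by random sampling. National Bureau of Standards Applied Mathematics Series, 1951.
\bibitem{KP11} M. Kapralov, R. Panigrahy. Prediction strategies without loss. NeurIPS, 2011.
\bibitem{LFO26} M. Liu, G. Farina, A. Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.
\bibitem{PR08} C. Papadimitriou, T. Roughgarden. Computing correlated equilibria in multi-player games. Journal of the ACM, 2008.
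\bibitem{PR24} B. Peng, A. Rubinstein. Fast swap regret minimization and applications to approximate correlated equilibria. STOC, 2024.
\bibitem{Ros65} J. B. Rosen. Existence and uniqueness of equilibrium points for concave $n$-person games. Econometrica, 1965.
\bibitem{Sch81} G. Schechtman. Random embeddings of Euclidean spaces in sequence spaces. Israel Journal of Mathematics, 1981.
\bibitem{SFJ26} A. Soleymani, G. Farina, P. Jaillet. Exact-form regret for gradient descent, mirror descent and follow-the-regularized-leader. arXiv:2609.09466, 2026.
\bibitem{SL07} G. Stoltz, G. Lugosi. Learning correlated equilibria in games with compact sets of strategies. Games and Economic Behavior, 2007.
\bibitem{SALS15} V. Syrgkanis, A. Agarwal, H. Luo, R. Schapire. Fast convergence of regularized learning in games. NeurIPS, 2015.
\bibitem{Vai96} P. M. Vaidya. A new algorithm for minimizing convex functions over convex sets. Mathematical Programming, 1996.
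\bibitem{Vos91} M. D. Vose. A linear algorithm for generating random numbers with a given distribution. IEEE Transactions on Software Engineering, 1991.
\bibitem{ZAFS24} B. H. Zhang, I. Anagnostides, G. Farina, T. Sandholm. Efficient $\Phi$-regret minimization with low-degree swap deviations in extensive-form games. arXiv:2402.09670, 2024.
\bibitem{ZAT25} B. H. Zhang, I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer, T. Sandholm. Learning and computation of $\Phi$-equilibria at the frontier of tractability. arXiv:2502.18582, 2025.
\end{thebibliography}}

\appendix
\section{Related Work}\label{app:related}
\paragraph{$\Phi$-regret and $\Phi$-equilibrium.} The reduction from $\Phi$-regret to external regret and a fixed-point problem is due to~\cite{SL07,GGM08}. Zhang et al.~\cite{ZAFS24} replaced the fixed point by an average along an orbit, at a cost of $O(1/\eps)$ evaluations per round. Cai et al.~\cite{CDL24} turned this orbit into the random walk that we use.

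Later algorithms treat infinite classes of modifications when utilities are linear or concave~\cite{ZAT25,AFF26,FP26,ADF26}. In particular, \cite{ZAT25} obtains a polylogarithmic dependence on $1/\eps$ in multilinear games. For concave games with a constant number of players, \cite{ADF26} gives a fully polynomial approximation scheme, and shows that high precision is as hard as finding fixed points of contractions. The proximal deviations of~\cite{CDL24}, which we do not study, are developed in~\cite{CDL25,SFJ26}.

\paragraph{Fast learning in games.} Constant external regret is possible in finite games~\cite{LFO26,ALM26}. Those dynamics play mixed strategies and observe exact expected payoffs. In our setting the distribution of a walk can have exponentially large support, and players observe only realized play.

\paragraph{Techniques.} Sharing samples across scales is the idea behind splitting~\cite{KH51} and multilevel Monte Carlo~\cite{Gil08}. The recursion in Lemma~\ref{lem:split} follows the classical estimate for the survival of a critical branching process. Learners that operate on many time scales appear in~\cite{KP11,DDFG24,PR24}, though we have not found the update of Algorithm~\ref{alg:main} or Lemma~\ref{lem:hedge} in earlier work. Bounding the players' total movement through the nonnegativity of their regrets is an idea of~\cite{AFK22}, and safeguarding a self-play algorithm against adversaries is standard~\cite{SALS15}. The score in Theorem~\ref{thm:players} is inspired by fingerprinting lower bounds~\cite{BUV14}.

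\end{document}
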